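\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\title{Tverberg's Theorem for Coupon Collectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $2d+2$ points in general position in $\R^d$ are colored red or blue by coin flips, the two convex hulls meet with probability exactly $\frac12$. We determine, up to an absolute constant, the corresponding number for $r$ colors. For every set of $C\,dr\log r$ points, the $r$ hulls of a random coloring are likely to have a common point, and a coupon collector argument shows that this order is best possible. Earlier bounds were at least quadratic in $r$ or in $d$. The proof also improves the known bounds for Tverberg's theorem with tolerance. For Gaussian points and fixed $r$ we find the sharp threshold $2(r-1)d$. The main step is to show that a negative coordinate of an affine map $\R^d\to\R^r$ with coordinate sum zero can be located using $O(\log r)$ halfspaces.
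\end{abstract}

\maketitle

\section{Introduction}

A partition of a finite set in $\R^d$ into $r$ parts is a \textbf{Tverberg partition} if the convex hulls of the parts have a common point. The name comes from the following theorem of 1966, whose case $r=2$ is Radon's theorem. Its history is surveyed by B\'ar\'any and Sober\'on~\cite{BS}.

\begin{theorem}[Tverberg~\cite{Tverberg}]
Any $(r-1)(d+1)+1$ points in $\R^d$ have a Tverberg partition into $r$ parts.
\end{theorem}

With so few points the partition has to be chosen carefully. With more points one may hope to choose it without looking at them. Throughout, $d\ge1$ and $r\ge2$, and a \textbf{random coloring} of $p_1,\dots,p_N\in\R^d$ is a uniformly random map $\chi\colon[N]\to[r]$. We call $\chi$ \textbf{Tverberg} if its $r$ color classes form a Tverberg partition. For two colors, the probability of this event is known exactly.

\begin{theorem}[Cover~\cite{Cover}]\label{t.cover}
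A random $2$-coloring of $N$ points in general position in $\R^d$ is Tverberg with probability $1-2^{1-N}\sum_{j=0}^{d}\binom{N-1}{j}$.
\end{theorem}

This probability reaches $\frac12$ at $N=2d+2$, so choosing a Radon partition blindly costs only a factor of two. What does it cost for more colors?

\begin{question}\label{q.main}
Let $N(r,d)$ be the least $N$ such that, for every set of $N$ points in $\R^d$, a random $r$-coloring is Tverberg with probability at least $\frac12$. What is the order of magnitude of $N(r,d)$?
\end{question}

Sober\'on~\cite{Soberon} studied random colorings through Sarkaria's tensor construction~\cite{Sarkaria}, and his estimates give $N(r,d)=\widetilde O(r^3d)$. Here $\widetilde O$ hides logarithmic factors. Har-Peled and Zhou~\cite{HZ} used random colorings to compute approximate Tverberg partitions. They combined a centerpoint with the $\epsilon$-net theorem~\cite{HW}, which gives $\widetilde O(rd^2)$. Applied with $\epsilon=1/r$, the $\epsilon$-net theorem also gives $O(r^2d\log r)$. For independent samples from a distribution, Sarkaria's construction and a theorem of Hayakawa, Lyons and Oberhauser~\cite{HLO} give $O(r^2d)$. De Loera and Hogan~\cite{DH}, motivated by multi-class logistic regression, showed that for suitable fixed distributions the critical size of a color class has order $\log r$. When $r$ and $d$ both grow, these results leave a gap of about $\min(r,d)$ above Tverberg's number.

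Our main result answers Question~\ref{q.main}. In what follows, logarithms are natural, and $C$ denotes a positive absolute constant whose value may change from one occurrence to the next.

\begin{theorem}\label{t.main}
For all $r\ge2$ and $d\ge1$,
\[
\tfrac1{12}\,(d+1)\,r\log r\;\le\; N(r,d)\;\le\; C\,(d+1)\,r\log r .
\]
Moreover, a random coloring of any $N\ge C(d+1)r\log r$ points in $\R^d$ is Tverberg with probability at least $1-e^{-N/(Cr)}$.
\end{theorem}

The upper bound holds in a robust form. Let $\tau(\chi)$ be the least number of points whose deletion leaves the $r$ convex hulls without a common point. Thus $\chi$ is Tverberg exactly when $\tau(\chi)>0$. Deleting a smallest class shows that $\tau(\chi)\le N/r$ for every coloring, and a random coloring comes close to this.

\begin{theorem}\label{t.robust}
For any $N$ points in $\R^d$ and any $u>0$, with probability at least $1-e^{-u}$ a random coloring satisfies
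\[
\tau(\chi)\;\ge\;\frac Nr-C\sqrt{\frac Nr\bigl((d+1)\log r+u\bigr)} .
\]
\end{theorem}

This applies to the problem of \emph{Tverberg partitions with tolerance}, which goes back to Larman~\cite{Larman}. It asks for the least number $M(r,d,t)$ of points that guarantees some coloring with $\tau(\chi)>t$. Sober\'on and Strausz~\cite{SS} proved $M(r,d,t)\le(r-1)(d+1)(t+1)+1$. Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado~\cite{GRR} proved $M(r,d,t)=rt+o(t)$ for fixed $r$ and $d$, and Sober\'on~\cite{Soberon} proved $M(r,d,t)=rt+\widetilde O(r^2\sqrt{td}+r^3d)$.

\begin{corollary}\label{c.tol}
For all $r\ge2$, $d\ge1$ and $t\ge0$,
\[
r(t+1)\;\le\; M(r,d,t)\;\le\; rt+C\bigl(r\sqrt{td\log r}+rd\log r\bigr).
\]
In particular, $M(r,d,t)=(1+o(1))\,rt$ whenever $t/(d\log r)\to\infty$.
\end{corollary}

The probability in Theorem~\ref{t.cover} does not depend on where the points are. The next two theorems show that, for $r\ge3$, even the leading constant of the threshold does. Write $H_m=1+\frac12+\dots+\frac1m$.

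\begin{theorem}\label{t.curve}
For every $N$ there are $N$ points in general position in $\R^d$ with the following properties. If $N\le(d+1)(r-1)$, no coloring is Tverberg. If $\lambda>0$ and
\[
N\le(d+1)\,rH_{r-1}-\lambda r\sqrt{d+1},
\]
then a random coloring is Tverberg with probability at most $2/\lambda^2$.
\end{theorem}

\begin{theorem}\label{t.gauss}
Fix $r$, and let $d\to\infty$ with $N/d\to\alpha\in(0,\infty)$. The probability that a random coloring of $N$ independent standard Gaussian points in $\R^d$ is Tverberg tends to $0$ if $\alpha<2(r-1)$, and to $1$ if $\alpha>2(r-1)$.
\end{theorem}

Table~\ref{tab} compares the two constants. We do not know whether $rH_{r-1}$ is the correct constant for the worst case.

\begin{table}[ht]
\centering
\caption{Points needed per dimension, as $d\to\infty$}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$r$ & 2 & 3 & 4 & 5 & 10\\ \hline
Gaussian points: $2(r-1)$ & 2 & 4 & 6 & 8 & 18\\ \hline
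Points of Theorem~\ref{t.curve}: at least $rH_{r-1}$ & 2 & 4.5 & 7.33 & 10.41 & 28.28\\ \hline
\end{tabular}
\end{table}

All of our proofs use duality. A coloring fails to be Tverberg exactly when there are $r$ affine functions that sum to zero, each positive on its own color class. Such a family has about $rd$ parameters. The key point, Lemma~\ref{l.key}, is that for our purposes it behaves as though it had only $d\log r$.

Several devices in the proof are borrowed. Rescaling coordinates at random so that one of them dominates is the precision sampling technique of streaming algorithms~\cite{AKO,JW}. Recovering a unit vector from Gaussian signs is the basis of one-bit compressed sensing~\cite{PV}. Our entropy bound uses Maurey's sampling argument~\cite{Pisier}, and we use contraction as in the analysis of voting classifiers~\cite{KP}.

\section{Separating maps}\label{s.sep}

We start with the standard dual description of $\tau$, and include the proof because both directions are needed. Fix $p_1,\dots,p_N\in\R^d$. We write $|x|$ for the Euclidean norm, and $x^+$, $x^-$ for the coordinatewise positive and negative parts, so that $x=x^+-x^-$.

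\begin{definition}
A \textbf{separating map} is an affine map $f=(f_1,\dots,f_r)\colon\R^d\to\R^r$ with $f_1+\dots+f_r=0$ and $f(p_i)\neq0$ for all $i$. The set of separating maps is denoted by $\F$.
\end{definition}

\begin{lemma}\label{l.dual}
For every coloring, $\tau(\chi)=\min_{f\in\F}\#\{i : f_{\chi(i)}(p_i)\le0\}$.
\end{lemma}

\begin{proof}
Given $f$, delete the points counted on the right. Each $f_c$ is then positive on the hull of what remains of class $c$. The $f_c$ sum to zero, so these hulls have no common point.

Conversely, delete $\tau(\chi)$ points so that the hulls $P_1,\dots,P_r$ have no common point. If some $P_b$ is empty, take $f_b=1-r$ and $f_c=1$ for $c\ne b$. Otherwise the compact convex set $P_1\times\dots\times P_r$ misses the diagonal subspace of $(\R^d)^r$. Hence there are $\xi_1,\dots,\xi_r\in\R^d$ such that
\begin{equation}\label{e.sep}
\sum_c\xi_c=0\quad\text{and}\quad\sum_c m_c>0,\qquad\text{where } m_c=\min_{x\in P_c}\langle\xi_c,x\rangle .
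\end{equation}
The functions $f_c(x)=\langle\xi_c,x\rangle-m_c+\frac1r\sum_b m_b$ sum to zero, and $f_c>0$ on $P_c$. Adding a small generic constant vector with coordinate sum zero preserves this and makes every $f(p_i)$ nonzero.
\end{proof}

The lower bound comes from rapidly increasing points on the moment curve. Bukh, Loh and Nivasch~\cite{BLN} described the Tverberg partitions of such stretched sequences in terms of consecutive blocks containing all colors. We need only one direction of that description, and we verify it directly.

\begin{proof}[Proof of Theorem~\ref{t.curve}]
Let $R=4r$, $t_i=R^{2i}$ and $p_i=(t_i,t_i^2,\dots,t_i^d)$. Extend $\chi$ to an infinite random sequence of colors. Put $s_0=1$, and let $s_{j+1}$ be the first index such that all $r$ colors occur among $\chi(s_j),\dots,\chi(s_{j+1})$. Then some color $c_j$ is absent from the interval $I_j=[s_j,s_{j+1})$.

The lengths $L_j=s_{j+1}-s_j$ are independent. Each is the time needed to collect $r-1$ specified coupons out of $r$, so it is a sum of independent geometric variables with success probabilities $\frac1r,\dots,\frac{r-1}r$. Therefore
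\[
L_j\ge r-1,\qquad \E L_j=rH_{r-1},\qquad \Var L_j\le2r^2 .
\]
By Chebyshev's inequality, both assertions follow once we show that $\chi$ is not Tverberg when $L_0+\dots+L_d\ge N$.

In that case $I_0,\dots,I_d$ cover $[N]$. For $0\le j\le d$ and $c\in[r]$, define
\[
m_j(t)=\prod_{l=1}^{j}\frac{t}{R^{2s_l-1}},\qquad f_c=\sum_{j=0}^d\Bigl(\frac1r-\one[c=c_j]\Bigr)m_j .
\]
The $f_c$ are affine functions of $(t,\dots,t^d)$, and they sum to zero. Let $i\in I_j$. The factor $t_i/R^{2s_l-1}$ is at least $R$ for $l\le j$ and at most $1/R$ for $l>j$. Thus $m_l(t_i)\le R^{-|l-j|}m_j(t_i)$ for all $l$. Since $\chi(i)\ne c_j$,
\[
f_{\chi(i)}(p_i)\ge m_j(t_i)\Bigl(\frac1r-\frac2{R-1}\Bigr)>0 .
\]
By Lemma~\ref{l.dual}, $\tau(\chi)=0$.
\end{proof}

The upper bound is proved in Section~\ref{s.upper}, and this example suggests how. A fixed separating map has a negative coordinate at each point, so it separates a random coloring with probability at most $e^{-N/r}$. Maps like the one above, with a single negative coordinate at each point, show that this order cannot be improved. A union bound over a family with $rd$ parameters therefore needs $N$ of order $r^2d$.

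However, when there is a single negative coordinate, it is as large as all the others together. Its position can then be read from the signs of $O(\log r)$ random linear combinations of $f_1,\dots,f_r$. Each combination is one affine function on $\R^d$, so the positions are governed by $O(d\log r)$ parameters. A random rescaling of the coordinates will reduce every separating map to this situation.

\section{Gaussian points}

We use Gordon's comparison theorem \cite[Theorem~1.1]{Gordon} in the following form. Let $X$ and $Y$ be centered Gaussian processes with continuous paths on a product $U\times T$ of compact metric spaces, and let $\theta$ be a continuous function on $U\times T$. Suppose that $\E X(u,t)X(u',t')\le\E Y(u,t)Y(u',t')$ always, with equality when $u=u'$. Then
\begin{equation}\label{e.gordon}
\Pr\bigl(\min_u\max_t\,(Y-\theta)\ge0\bigr)\;\ge\;\Pr\bigl(\min_u\max_t\,(X-\theta)\ge0\bigr).
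\end{equation}
Gordon states this for finite index sets, and the compact case follows by taking finer and finer nets. We apply it to a sum of independent bilinear forms, as is also done in~\cite{ABGVH}.

\begin{proof}[Proof of Theorem~\ref{t.gauss}]
Condition on the coloring. We may assume that the class sizes satisfy $n_c/d\to\alpha/r$. Let $G_c$ be the $d\times n_c$ matrix whose columns are the points of color $c$. Let $\Lambda$ be the set of tuples $\lambda=(\lambda_1,\dots,\lambda_r)$ of probability vectors $\lambda_c\in\R^{n_c}$. Let $\Xi$ be the set of $\xi\in(\R^d)^r$ with $\sum_c\xi_c=0$ and $\sum_c|\xi_c|=1$. Put
\[
Y_0(\xi,\lambda)=\sum_c\langle\xi_c,G_c\lambda_c\rangle .
\]
A common point of the hulls gives a $\lambda$ with $Y_0(\cdot,\lambda)=0$. If there is no common point, then negating and normalizing the vectors in \eqref{e.sep} gives a $\xi\in\Xi$ with $Y_0(\xi,\cdot)<0$. So $\chi$ is not Tverberg if $\min_\lambda\max_\xi Y_0>0$, and it is Tverberg if $\min_\xi\max_\lambda Y_0>0$.

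Take further independent standard Gaussians $\gamma_c\in\R$, $g_c\in\R^d$ and $h_c\in\R^{n_c}$, and set
\[
Y=Y_0+\sum_c\gamma_c|\xi_c||\lambda_c|,\qquad
X=\sum_c\bigl(|\lambda_c|\langle g_c,\xi_c\rangle+|\xi_c|\langle h_c,\lambda_c\rangle\bigr),\qquad
\theta=d^{1/4}\sum_c|\xi_c||\lambda_c| .
\]
The covariance of $Y$ minus the covariance of $X$ equals
\[
\sum_c\bigl(|\xi_c||\xi_c'|-\langle\xi_c,\xi_c'\rangle\bigr)\bigl(|\lambda_c||\lambda_c'|-\langle\lambda_c,\lambda_c'\rangle\bigr)\ge0,
\]
and it vanishes if $\xi=\xi'$ or $\lambda=\lambda'$. So \eqref{e.gordon} applies with the variables in either order. With probability tending to $1$, all $\gamma_c$ are less than $d^{1/4}$, and then $Y\ge\theta$ implies $Y_0>0$. It remains to examine $X-\theta$.

Write $\bar g=\frac1r\sum_c g_c$, $a=\sqrt{1-1/r}$ and $b=\sqrt{\alpha/(2r)}$. The law of large numbers gives, in probability,
\[
|g_c-\bar g|=(a+o(1))\sqrt d,\qquad \langle g_c,g_c-\bar g\rangle=(a^2+o(1))d,\qquad |h_c^\pm|=(b+o(1))\sqrt d,
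\]
as well as $|g_c|=(1+o(1))\sqrt d$ and $\|h_c^+\|_1=(1+o(1))\,n_c/\sqrt{2\pi}$.

Suppose $\alpha<2(r-1)$, so that $a>b$. Choose $\xi$ proportional to $(g_c-\bar g)_c$. Since $\langle h_c,\lambda_c\rangle\ge-|h_c^-||\lambda_c|$, we have, uniformly in $\lambda$,
\[
X-\theta\ge(a-b+o(1))\sqrt d\,\sum_c|\xi_c||\lambda_c|>0 .
\]

Suppose $\alpha>2(r-1)$, so that $b>a$. Choose $\lambda_c=h_c^+/\|h_c^+\|_1$. Then $\langle h_c,\lambda_c\rangle=|h_c^+||\lambda_c|$ and $|\lambda_c|=(1+o(1))|\lambda_1|$. For $\xi\in\Xi$ we have $\sum_c\langle g_c,\xi_c\rangle=\sum_c\langle g_c-\bar g,\xi_c\rangle\ge-(a+o(1))\sqrt d$. Hence, uniformly in $\xi$,
\[
X-\theta\ge(b-a+o(1))\sqrt d\,|\lambda_1|>0 .\qedhere
\]
\end{proof}

\section{Arbitrary points}\label{s.upper}

In this section $p_1,\dots,p_N\in\R^d$ are arbitrary, $\chi$ is a random coloring, and
\[
k=d+1,\qquad K=k\log r,\qquad n=N/r .
\]
For a nonzero $\phi\in\R^r$ with coordinate sum zero, put
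\[
q_c(\phi)=\frac{2\phi_c^-}{\|\phi\|_1}.
\]
This is a probability vector supported on the negative coordinates of $\phi$. For a fixed $f\in\F$, the sum $\sum_i q_{\chi(i)}(f(p_i))$ therefore has mean $n$, and it is a lower bound for the count in Lemma~\ref{l.dual}. We show that it cannot fall far below its mean for any $f$.

\begin{lemma}\label{l.key}
We have
\[
\E\sup_{f\in\F}\sum_{i=1}^N\Bigl(\frac1r-q_{\chi(i)}(f(p_i))\Bigr)\le C\sqrt{nK}.
\]
\end{lemma}

We first describe the rescaling. For each $c\in[r]$, let $\Gamma_{c,1}<\Gamma_{c,2}<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. These processes are independent of each other and of $\chi$. For $\phi\neq0$ and $x\in\R$, define
\[
S_c=\Bigl(\sum_{a\ge1}\Gamma_{c,a}^{-2}\Bigr)^{1/2},\qquad
y_c(\phi)=\frac{\Gamma_{c,1}^{-1}\phi_c}{\bigl(\sum_b S_b^2\phi_b^2\bigr)^{1/2}},\qquad
\psi(x)=\max\bigl(-x-\tfrac34,\,0\bigr).
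\]
Almost surely $0<S_c<\infty$, and $\sum_c y_c(\phi)^2\le1$. In particular, $\psi(y_c(\phi))$ is nonzero for at most one $c$.

\begin{lemma}\label{l.poisson}
There is an absolute constant $\kappa>0$ such that $\E_\Gamma\,\psi(y_c(\phi))=\kappa\,\phi_c^-/\|\phi\|_1$ for all $\phi\ne0$ and all $c$.
\end{lemma}

\begin{proof}
We may assume $\|\phi\|_1=1$. Merge the points $\Gamma_{b,a}/|\phi_b|$, over all $b$ with $\phi_b\ne0$, into one sequence $T_1<T_2<\cdots$, and mark each point with its index $b$. By the superposition theorem, $(T_a)$ is a Poisson process of rate one. The mark of $T_1$ is independent of $(T_a)$, and it equals $c$ with probability $|\phi_c|$.

The denominator of $y_c(\phi)$ is $(\sum_a T_a^{-2})^{1/2}$. If $\psi(y_c(\phi))>0$, then $\phi_c<0$ and a point marked $c$ contributes more than half of $\sum_aT_a^{-2}$. That point must be $T_1$. Hence
\[
\psi(y_c(\phi))=\one[\phi_c<0]\;\one[T_1\text{ has mark }c]\;\psi\Bigl(-T_1^{-1}\bigl({\textstyle\sum_a}T_a^{-2}\bigr)^{-1/2}\Bigr).
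\]
Let $\kappa$ be the expectation of the last factor. It is positive, because with positive probability $T_1^{-2}$ is at least $\frac9{10}$ of the sum.
\end{proof}

Now fix the Poisson processes. None of the constants below depends on them. For $f\in\F$, $i\in[N]$ and $c\in[r]$, write
\[
y_f(i,c)=y_c(f(p_i)),\qquad w_f(i,c)=\psi(y_f(i,c)),\qquad \eta(i,c)=\tfrac1r-\one[\chi(i)=c].
\]

\begin{definition}
Two maps $f,f'\in\F$ are \textbf{$\delta$-close} if $\max_c|y_f(i,c)-y_{f'}(i,c)|\le\delta$ for all but at most $\delta^4N$ indices $i$.
\end{definition}

Lemma~\ref{l.key} rests on two estimates. The first limits where the large coordinates can be. The second controls their contribution once their positions are known.

\begin{lemma}\label{l.net}
For $0<\delta\le\frac12$ there is a set $\F_\delta\subseteq\F$ of size at most $\exp(C\delta^{-3}K)$ such that every $f\in\F$ is $\delta$-close to a member of $\F_\delta$.
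\end{lemma}

\begin{lemma}\label{l.fixed}
For $B\subseteq[N]\times[r]$, let $Z(B)=\sup_{f\in\F}\sum_{(i,c)\in B}w_f(i,c)\,\eta(i,c)$. Let $U\ge k$, and let $\mathcal B$ be a nonempty family of at most $e^U$ such sets, each of size at most $b$, that does not depend on $\chi$. Then
\[
\E\max_{B\in\mathcal B}Z(B)\le C\bigl(\sqrt{Ub/r}+U\bigr).
\]
\end{lemma}

We deduce Lemma~\ref{l.key} first, and prove the two estimates afterwards.

\begin{proof}[Proof of Lemma~\ref{l.key}]
The supremum is at most $n$, so we may assume $n\ge K$. Since $\sum_c q_c=1$, Lemma~\ref{l.poisson} gives
\[
\sum_i\Bigl(\frac1r-q_{\chi(i)}(f(p_i))\Bigr)=\sum_{i,c}q_c(f(p_i))\,\eta(i,c)=\frac2\kappa\,\E_\Gamma\sum_{i,c}w_f(i,c)\,\eta(i,c).
\]
Moving the supremum inside $\E_\Gamma$, it suffices to prove, for fixed Poisson processes, that
\begin{equation}\label{e.goal}
\E_\chi\sup_{f\in\F}\sum_{i,c}w_f(i,c)\,\eta(i,c)\le C\sqrt{nK}.
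\end{equation}

For $j\ge0$ put $\delta_j=2^{-j-4}$. For each $f$, choose a map $f^{(j)}\in\F_{\delta_j}$ that is $\delta_j$-close to $f$, without reference to $\chi$. Let $E_j$ be the set of at most $\delta_j^4N$ exceptional indices for this pair, and define
\[
A_j=\bigl\{(i,c): y_{f^{(j)}}(i,c)\le-\tfrac34+3\delta_j\bigr\},\qquad B_j=A_j\setminus(A_0\cup\dots\cup A_{j-1}).
\]
Since $\frac34-3\delta_j>\frac12$, each index $i$ occurs in at most three pairs of $A_j$. If $j\ge1$, $(i,c)\in A_j$ and $i\notin E_j\cup E_{j-1}$, then
\[
y_{f^{(j-1)}}(i,c)\le-\tfrac34+3\delta_j+\delta_j+\delta_{j-1}=-\tfrac34+3\delta_{j-1},
\]
so $(i,c)\in A_{j-1}$. Thus $|B_0|\le3N$, and $|B_j|\le3(\delta_j^4+\delta_{j-1}^4)N$ for $j\ge1$. In both cases,
\[
|B_j|\le3\cdot16^{-j}N .
\]

Let $\mathcal B_j$ be the family of all sets $B_j$ that arise as $f$ varies. The set $B_j$ is determined by $f^{(0)},\dots,f^{(j)}$, so Lemma~\ref{l.net} gives $|\mathcal B_j|\le\exp(C8^jK)$. By Lemma~\ref{l.fixed},
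\begin{equation}\label{e.level}
\E\max_{B\in\mathcal B_j}Z(B)\le C\bigl(2^{-j/2}\sqrt{nK}+8^jK\bigr).
\end{equation}

Let $J\ge0$ be the least integer with $16^J\ge\sqrt{n/K}$. If $w_f(i,c)>0$ and $i\notin E_J$, then $(i,c)\in A_J\subseteq B_0\cup\dots\cup B_J$. We also have $\eta\le\frac1r$ and $\sum_c w_f(i,c)\le1$. So the pairs outside the disjoint sets $B_0,\dots,B_J$ contribute at most $|E_J|/r\le16^{-J}n\le\sqrt{nK}$, and
\[
\sup_{f\in\F}\sum_{i,c}w_f(i,c)\,\eta(i,c)\le\sqrt{nK}+\sum_{j=0}^J\max_{B\in\mathcal B_j}Z(B).
\]
Finally, $8^JK\le16^JK\le16\sqrt{nK}$, so summing \eqref{e.level} proves \eqref{e.goal}.
\end{proof}

The remaining proofs use three standard facts about empirical processes. In their statements, $s_1,\dots,s_N$ are uniform random signs, independent of each other and of everything else.

\smallskip
\noindent(i) Let $\Sigma\subseteq\{\pm1\}^N$ consist of the vectors $(\sgn\ell(p_i))_i$, where $\ell$ is an affine function on $\R^d$ and $\sgn0=1$. This family has VC-dimension at most $k$. Let $\mu$ be a probability measure on $[N]$ and let $0<\epsilon\le\frac12$. By Haussler's packing theorem~\cite{Haussler}, there are at most $e(k+1)(2e/\epsilon)^k\le\epsilon^{-Ck}$ members of $\Sigma$ such that every $\sigma\in\Sigma$ agrees with one of them outside a set of $\mu$-measure at most $\epsilon$. Taking $\mu(i)$ proportional to $x_i^2$ and applying Dudley's entropy bound \cite[Theorem~8.1.3]{Vershynin} gives
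\begin{equation}\label{e.vc}
\E\max_{\sigma\in\Sigma}\sum_i s_ix_i\sigma_i\le C\sqrt k\,|x|\qquad\text{for all }x\in\R^N.
\end{equation}

\smallskip
\noindent(ii) For each $f$ in an index set, let $X_i^f\in[0,1]$ be a function of $\chi(i)$, and put $Z=\sup_f\sum_i(\E X_i^f-X_i^f)$. The symmetrization inequality states that $\E Z\le2\,\E\sup_f\sum_i s_iX_i^f$. The contraction inequality states that $\E\sup_{x\in T}\sum_i s_i\psi(x_i)\le\E\sup_{x\in T}\sum_i s_ix_i$ for bounded $T\subseteq\R^N$, whenever $\psi$ is $1$-Lipschitz and $\psi(0)=0$. See \cite[Chapters~4 and~6]{LT}.

\smallskip
\noindent(iii) With $Z$ as in (ii), suppose that $\sum_i\Var X_i^f\le V$ for all $f$. Talagrand's inequality, in the form of Klein and Rio \cite[Theorem~1.1]{KR}, states that $\Pr(Z\ge\E Z+x)\le\exp\bigl(-x^2/(2V+4\E Z+3x)\bigr)$ for $x>0$. Consequently,
\begin{equation}\label{e.tal}
\Pr\bigl(Z>2\,\E Z+\sqrt{2Vu}+4u\bigr)\le e^{-u}\qquad\text{for all }u>0 .
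\end{equation}
Since $\chi$ takes finitely many values, we may always pass to a countable index set.

\smallskip
The link between $y_f$ and $\Sigma$ is Gaussian. If $g$ is a standard Gaussian vector in $\R^r$ and $z$ is a unit vector, then $\E[g\,\sgn\langle g,z\rangle]=\sqrt{2/\pi}\,z$ by rotational symmetry. Apply this to the normalization of $(S_cf_c(p_i))_c$. We obtain
\begin{equation}\label{e.sign}
y_f(i,c)=\E_g\bigl[v_c(g)\,\sigma_i(g,f)\bigr],
\end{equation}
where
\[
v_c(g)=\sqrt{\frac\pi2}\,\frac{g_c}{\Gamma_{c,1}S_c},\qquad \sigma_i(g,f)=\sgn\Bigl(\sum_b g_bS_bf_b(p_i)\Bigr).
\]
Here $|v_c(g)|\le\sqrt{\pi/2}\,|g_c|$. Moreover $\sigma(g,f)\in\Sigma$, because $\sum_b g_bS_bf_b$ is a single affine function.

\begin{proof}[Proof of Lemma~\ref{l.net}]
Let $\mathcal P\subseteq\F$ be a finite set in which no two maps are $\delta$-close. It is enough to show that $|\mathcal P|\le\exp(C\delta^{-3}K)$, since a largest such set then serves as $\F_\delta$.

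Take independent copies $g^1,\dots,g^m$ of $g$, where $m=\lceil C_1\delta^{-2}\log(r/\delta)\rceil$ and $C_1$ is a large absolute constant. Put
\[
\hat y_f(i,c)=\frac1m\sum_{l=1}^m v_c(g^l)\,\sigma_i(g^l,f).
\]
Call $i$ \emph{bad for $f$} if $\max_c|\hat y_f(i,c)-y_f(i,c)|>\delta/4$. The summands are independent, they have mean $y_f(i,c)$ by \eqref{e.sign}, and they are subgaussian with an absolute constant. By Hoeffding's inequality \cite[Theorem~2.6.2]{Vershynin}, a given index is bad with probability at most $2re^{-m\delta^2/C}\le\delta^4/16$. So, with probability at least $\frac34$, a given $f$ has at most $\delta^4N/4$ bad indices.

A chi-squared variable with $m$ degrees of freedom exceeds $2m$ with probability at most $e^{-m/7}$. So, again with probability at least $\frac34$,
\begin{equation}\label{e.cols}
\sum_{l=1}^m v_c(g^l)^2\le4m\qquad\text{for all }c\in[r].
\end{equation}
By averaging, we can fix $g^1,\dots,g^m$ such that \eqref{e.cols} holds and at least half of the maps in $\mathcal P$ have at most $\delta^4N/4$ bad indices. Let $\mathcal P'$ be the set of these maps.

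Apply (i) with the uniform measure and $\epsilon=\delta^6/1024$, obtaining a set $\Sigma'\subseteq\Sigma$. For $f\in\mathcal P'$ and each $l$, choose $\tilde\sigma^l\in\Sigma'$ that differs from $\sigma(g^l,f)$ in at most $\epsilon N$ places, and put
\[
\tilde y(i,c)=\frac1m\sum_{l=1}^m v_c(g^l)\,\tilde\sigma^l_i,\qquad D_i=\#\{l:\tilde\sigma_i^l\neq\sigma_i(g^l,f)\}.
\]
By \eqref{e.cols} and the Cauchy--Schwarz inequality, $|\tilde y(i,c)-\hat y_f(i,c)|\le4\sqrt{D_i/m}$. Since $\sum_iD_i\le\epsilon mN$, at most $\delta^4N/4$ indices have $D_i>m\delta^2/256$. Hence $\max_c|\tilde y(i,c)-y_f(i,c)|\le\delta/2$ for all but at most $\delta^4N/2$ indices $i$.

The array $\tilde y$ depends on $f$ only through $(\tilde\sigma^1,\dots,\tilde\sigma^m)$. Two maps in $\mathcal P'$ with the same tuple would be $\delta$-close, so $|\mathcal P|\le2|\Sigma'|^m$. Therefore
\[
\log|\mathcal P|\le Ck\,\delta^{-2}\log(r/\delta)\log(1/\delta)\le C\delta^{-3}k\log r .\qedhere
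\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.fixed}]
Fix $B\in\mathcal B$ and let $\beta_i=\one[(i,\chi(i))\in B]$, so that $\sum_i\E\beta_i=|B|/r\le b/r$. Then $Z(B)$ has the form in (ii), with
\[
X_i^f=\beta_i\,w_f(i,\chi(i))=\psi\bigl(\beta_i\,y_f(i,\chi(i))\bigr).
\]
We symmetrize, contract conditionally on $\chi$, substitute \eqref{e.sign}, and apply \eqref{e.vc} conditionally on $\chi$ and $g$:
\begin{align*}
\E Z(B)&\le2\,\E\sup_{f\in\F}\sum_i s_i\beta_i\,y_f(i,\chi(i))
\le2\,\E\max_{\sigma\in\Sigma}\sum_i s_i\beta_i\,v_{\chi(i)}(g)\,\sigma_i\\
&\le C\sqrt k\;\E\Bigl(\sum_i\beta_i\,v_{\chi(i)}(g)^2\Bigr)^{1/2}\le C\sqrt{kb/r}.
\end{align*}
Since $0\le X_i^f\le\beta_i$, we may take $V=b/r$ in (iii). Apply \eqref{e.tal} with $u=U+x$ and take a union bound over $\mathcal B$. For every $x>0$, with probability at least $1-e^{-x}$,
\[
\max_{B\in\mathcal B}Z(B)\le C\bigl(\sqrt{(U+x)\,b/r}+U+x\bigr).
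\]
Integrating this tail bound proves the lemma.
\end{proof}

It remains to derive the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t.robust}]
Let $Z$ be the supremum in Lemma~\ref{l.key}. Since $q_c(\phi)\le\one[\phi_c\le0]$, Lemma~\ref{l.dual} gives $\tau(\chi)\ge n-Z$. The variable $Z$ has the form in (ii) with $X_i^f=q_{\chi(i)}(f(p_i))$, and $\sum_i\Var X_i^f\le\sum_i\E X_i^f=n$. By Lemma~\ref{l.key} and \eqref{e.tal}, with probability at least $1-e^{-u}$,
\[
Z\le C\sqrt{nK}+\sqrt{2nu}+4u .
\]
For $u\le n$ this is at most $C\sqrt{n(K+u)}$. For $u>n$ the theorem follows from $\tau(\chi)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.tol}]
Every class must have more than $t$ points, which gives the lower bound. By Theorem~\ref{t.robust} with $u=K$, some coloring has $\tau(\chi)\ge\sqrt n\,(\sqrt n-C\sqrt K)$. This exceeds $t$ as soon as $\sqrt n>\sqrt t+C\sqrt K$. Squaring and multiplying by $r$ gives the upper bound.
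\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $C_0$ be the constant of Theorem~\ref{t.robust}, and suppose $n\ge8C_0^2K$. With $u=n/(8C_0^2)$, that theorem gives $\tau(\chi)\ge n/2>0$ with probability at least $1-e^{-u}$. This probability is at least $1-e^{-K}\ge\frac34$, which proves the upper bound and the last assertion.

For the lower bound, use Theorem~\ref{t.curve} with $\lambda=3$, together with $H_{r-1}\ge\log r$. We get
\[
N(r,d)\ge\max\bigl(k(r-1),\;kr(\log r-3)\bigr).
\]
The first term is at least $\frac1{12}kr\log r$ when $\log r\le6$, and the second is at least $\frac12kr\log r$ when $\log r\ge6$.
\end{proof}

\end{document}
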